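\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bCt}{\tilde{\mathbf{C}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title{Sum Rules for Quintessence Couplings and the Equivalence Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on the couplings of quintessence from tests of the equivalence principle usually assume a single scalar field and no cancellations between its couplings. We remove both assumptions. Suitable linear combinations of measured differential accelerations are sums of squares of the couplings, for any number of unscreened light scalars. A time variation of the fine structure constant therefore enforces a minimal signal in existing experiments. If the unification scale, the unified gauge coupling and the Fermi scale vary independently, no such statement is possible with the sun and a chemically homogeneous earth as sources. We show that present data contain a third source: a torsion balance gives the core of the earth a weight of about $54\%$, a satellite only $32.5\%$. For a standard earth model this bounds all three couplings simultaneously, within a factor three of values which the data allow. Weaker bounds hold for arbitrary variations of the Yukawa couplings.
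\end{abstract}

\maketitle

\section{Introduction}

If dark energy is the energy of an evolving scalar field \cite{Q}, the parameters of the standard model are expected to depend on time. The same field then mediates a composition-dependent force \cite{DP,DZ}. Wetterich \cite{W} has worked out this connection for a grand unified theory in which the unified coupling $\alpha_u$, the unification scale $M_{GUT}$ and the Fermi scale all depend on one scalar, the cosmon. For the differential acceleration of two test bodies he finds
\begin{equation}\label{old}
\eta=-1.75\cdot10^{-2}\left(\frac{\partial\ln\alpha_{em}}{\partial z}\right)^2_{z=0}
\frac{\Delta R_Z(1+\tilde Q)}{\Omega_h(1+w_h)} .
\end{equation}
Here $\Omega_h$ and $w_h$ are the energy fraction and equation of state of the scalar, and $\Delta R_Z$ is the difference in proton fraction. The factor $1+\tilde Q$ depends on unknown ratios of couplings and can vanish. Bounds follow from eq.~(\ref{old}) only if such cancellations are excluded by hand.

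Both the data and the theory have improved since. The scalar charges of atoms are known including nuclear binding \cite{DD}. MICROSCOPE has reached an accuracy of a few times $10^{-15}$ \cite{MIC}, and a new torsion balance test towards the sun has appeared this year \cite{Ross}. The assumption about cancellations has remained. Dent, Stern and Wetterich \cite{DSW} evaluate the analogue of $1+\tilde Q$ in a list of unified scenarios and adopt a plausible lower limit for it. Other analyses constrain products of the source charge with a coupling \cite{DD,Wag,Berge}, or treat one coupling or a fixed ratio of couplings at a time \cite{Mel}. Tuned couplings are known to weaken the limits by orders of magnitude \cite{Ban}. Closest to our purpose is the remark of Wagner et al.\ \cite{Wag} that two sources and two pairs of test bodies are needed in order to cover all values of a vector charge with one mixing angle. Scalars have more couplings. With several fields a signal can also vanish because source and test charges are orthogonal in field space, while neither is small.

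In this paper we replace eq.~(\ref{old}) by inequalities without an unknown factor. They hold for any number of fields, any ratios of the three couplings of ref.~\cite{W}, and any potential that leaves the fields light. We abbreviate
\begin{equation}\label{Y}
Y=\frac{(\partial\ln\alpha_{em}/\partial z)^2}{\Omega_h(1+w_h)}\Big|_{z=0}.
\end{equation}
If the ratio of $M_{GUT}$ to the Planck mass is constant we obtain
\begin{equation}\label{main0}
1.83\,\eta_E({\rm Pt,Ti})-\eta_S({\rm Al,Be})\ \geq\ 0.065\,Y .
\end{equation}
The indices $E$ and $S$ denote free fall towards the earth and the sun. If $M_{GUT}$ varies as well, no inequality of this type exists for these two sources. However, the horizontal field of the rotating earth, index $H$, acts as an independent source. For a standard earth model it yields
\begin{align}\label{main1}
&0.93\,\eta_H({\rm Al,Be})-0.39\,\eta_E({\rm Pt,Ti})-1.02\,\eta_S({\rm Al,Be})\nonumber\\
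&\qquad+0.34\,\eta_S({\rm Pt,Al})\ \geq\ 7\cdot10^{-8}\,Y .
\end{align}
All quantities on the left hand sides have been measured. Both inequalities derive from sum rules which express these combinations as positive quadratic forms in the couplings. The sum rules bound the couplings themselves, even if the fields are at rest today. We know of no earlier bounds on all these couplings that allow for arbitrary cancellations.

Sect.~II introduces the couplings. Sect.~III shows which sets of experiments can bound them, and sect.~IV treats a fixed unification scale. In sect.~V we compute the horizontal scalar field of the earth. The central sum rule and the resulting bounds follow in sect.~VI. Sect.~VII includes varying Yukawa couplings, and sect.~VIII contains our conclusions.

\section{Scalar charges and time variation}

We consider $N$ dimensionless scalars with a positive kinetic matrix $\gamma_{ab}(\varphi)$ \cite{DEF}, in the frame with fixed reduced Planck mass $\bar M_p$,
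\begin{equation}
{\cal L}=\bar M_p^2\left(\tfrac12R-\gamma_{ab}\partial^\mu\varphi^a\partial_\mu\varphi^b\right)-V(\varphi)+{\cal L}_m .
\end{equation}
As in ref.~\cite{W}, the fields are massless on the scale of the solar system and respond linearly to local sources. Their local time variation is then the cosmological one \cite{W,SB}. Bold letters denote vectors in field space, in a basis where $\gamma_{ab}=\delta_{ab}$ today.

The coupling to a dimensionless quantity $P$ is the vector $\bd=\partial\ln P/\partial\boldsymbol\varphi$. Since $\rho_h+p_h=2\bar M_p^2|\dot{\boldsymbol\varphi}|^2$ and the critical density is $3\bar M_p^2H^2$, one has $|\dot{\boldsymbol\varphi}|^2=\frac32H^2\Omega_h(1+w_h)$. The Schwarz inequality gives
\begin{equation}\label{drift}
\left(\frac{d\ln P}{d\ln(1+z)}\right)^2\leq\frac32\,\Omega_h(1+w_h)\,|\bd|^2 ,
\end{equation}
with equality for $N=1$. In particular, the coupling $\bd_e$ to $\alpha_{em}$ obeys $|\bd_e|^2\geq2Y/3$.

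A body of mass $m$ has the charge per unit mass $\bq=\partial\ln(m/\bar M_p)/\partial\boldsymbol\varphi$, and Newton's law for two bodies is multiplied by $1+\bq\cdot\bq'$. We use a signed differential acceleration towards a source $s$,
\begin{equation}\label{eta}
\eta_s(1,2)=\frac{a_1-a_2}{g}=\bq_s\cdot\bT ,\qquad \bT=\bq_1-\bq_2 ,
\end{equation}
where $g$ is the Newtonian acceleration in the direction of the measurement.

We take the atomic charges from Damour and Donoghue \cite{DD}, with their factor $F_A$ set to one. Let $\bd_g$ be the coupling to $\Lambda_{QCD}/\bar M_p$. Let $\bd_m$, $\bd_\delta$, $\bd_\mu$ be the couplings to $m_u+m_d$, $m_d-m_u$ and $m_e$, in units of $\Lambda_{QCD}$. Their result can be written as
\begin{equation}\label{q}
\bq=\bd_0+Q_m\bd_m+Q_I\bd_I+Q_e\bd_e ,
\end{equation}
with $\bd_0=\bd_g+2.75\cdot10^{-4}\bd_\mu$ and $\bd_I=\bd_\delta-0.162\,\bd_\mu$. In terms of $I=1-2Z/A$ and $c=Z(Z-1)A^{-4/3}$ the coefficients are
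\begin{align}\label{Q}
10^3Q_m&=93-36A^{-1/3}-20I^2-0.14\,c ,\nonumber\\
10^3Q_I&=1.7\,I ,\nonumber\\
10^3Q_e&=-0.14+0.82\,Z/A+0.77\,c .
\end{align}
For hydrogen we keep in $Q_m$ only the nucleon $\sigma$-term, $10^3Q_m=48$. Table~\ref{tab1} lists the combinations that we need.\footnote{We use $A=24.3$, $28.1$, $47.9$, $56$, $63.6$, $195.1$, $207.2$ for Mg, Si, Ti, Fe, Cu, Pt, Pb. The mass fractions are H:He:O $=67{:}31{:}2$ for the sun, Fe:Si $=90{:}10$ for the core and O:Mg:Si:Fe $=45{:}24{:}24{:}7$ for the mantle, the last two simplified from \cite{McD}. The core carries a fraction $x=0.325$ of the mass of the earth \cite{PREM}. The MICROSCOPE alloys are Pt:Rh $=90{:}10$ and Ti:Al:V $=90{:}6{:}4$.} A special role will be played by
\begin{equation}
\bC=\bq_{\rm core}-\bq_{\rm mantle},\qquad \bD=\bq_E-\bq_S .
\end{equation}

\begin{table}[t]
\caption{Coefficients in eq.~(\ref{q}), in units of $10^{-3}$. The last column is $Q_W=Q_m+0.838\,Q_I$.}\label{tab1}
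\begin{ruledtabular}
\begin{tabular}{llrrrr}
 & & $Q_m$ & $Q_I$ & $Q_e$ & $Q_W$\\ \hline
$\bT_1$ & Al $-$ Be & 5.347 & $-0.126$ & 1.020 & 5.241\\
$\bT_2$ & Ti $-$ Be & 7.227 & $-0.050$ & 1.564 & 7.185\\
$\bT_3$ & Pt $-$ Al & 4.544 & 0.278 & 2.537 & 4.777\\
$\bT_4$ & Pt $-$ Ti (alloys) & 2.689 & 0.193 & 1.936 & 2.851\\
$\bT_5$ & $^{85}$Rb $-$ $^{87}$Rb & 0.0331 & $-0.0340$ & 0.0920 & 0.0046\\
$\bT_6$ & Pb $-$ Cu & 1.910 & 0.205 & 1.659 & 2.082\\
$\bC$ & core $-$ mantle & 3.016 & 0.095 & 0.859 & 3.096\\
$\bD$ & earth $-$ sun & 25.292 & 1.185 & 1.289 & 26.285\\
$\bF$ & $^{238}$U $-$ earth & 4.559 & 0.340 & 2.617 & 4.844\\
$\bq_S$ & sun & 55.516 & $-1.139$ & 0.641 & 54.561
\end{tabular}
\end{ruledtabular}
\end{table}

Until sect.~VII the Yukawa couplings are fixed, as in refs.~\cite{W,DSW}. Then $\bd_m=\bd_\delta=\bd_\mu=\bd_W$ is the coupling to $M_W/\Lambda_{QCD}$, and
\begin{equation}\label{q3}
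\bq=\bd_0+Q_W\bd_W+Q_e\bd_e .
\end{equation}
Grand unification relates these three vectors to the couplings $\bd_u$ to $\alpha_u$ and $\bd_X$ to $M_{GUT}/\bar M_p$. The one-loop relations of ref.~\cite{W} read
\begin{align}\label{gut}
\bd_g&=\frac{\pi}{11\alpha_{em}}\bd_e+\frac7{33}\bd_W+\bd_X ,\nonumber\\
\bd_e&=0.92\,\bd_u+1.9\cdot10^{-3}\bd_W .
\end{align}
They imply
\begin{align}\label{sources}
\bq_S&=39.1\,\bd_e+0.267\,\bd_W+\bd_X ,\nonumber\\
\bq_E&=39.1\,\bd_e+0.293\,\bd_W+\bd_X .
\end{align}
For $N=1$ the parameters of ref.~\cite{W} are recovered from $(d_u,d_W,d_X)=\sqrt{2/\delta}\,(-\eta_F,\beta_{Wn},-B)$, where $\delta$ normalizes the cosmon kinetic term.

\section{Cancellations and positivity}

We first ask which experiments can bound the couplings at all. If there are fewer sources than couplings, the linear conditions $q_s=0$ have a nonzero solution already for one field. The sun and the earth are both neutral for
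\begin{equation}\label{blind}
d_W=-0.049\,d_e ,\qquad d_X=-39.1\,d_e .
\end{equation}
Along this line neither the sun nor a chemically homogeneous earth generates a scalar field. Every $\eta_S$ and $\eta_E$ vanishes, and so do the scalar corrections to light propagation and to the gravitational redshift near these bodies. The time variation of $\alpha_{em}$ is nevertheless arbitrary. Higher precision or additional test materials cannot change this.

For several fields it is not enough to count sources. By eqs.~(\ref{eta}) and (\ref{q}) each observable has the form $\eta_i={\rm tr}(K_iG)$. Here $K_i$ is a known symmetric matrix and $G$ is the matrix of scalar products of the couplings. As $N$ is free, $G$ can be any positive semidefinite matrix. This leads to a simple criterion: \emph{a set of experiments bounds all couplings for all $N$ if and only if some combination $\sum c_iK_i$ is positive definite.}

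The proof is a standard argument of convex analysis \cite{BV}. If the combination has smallest eigenvalue $\lambda>0$, then $\lambda\,{\rm tr}\,G\leq\sum c_i\eta_i$. If there is no such combination, the linear span of the $K_i$ misses the open convex cone of positive definite matrices. A separating hyperplane then supplies $G\neq0$ with ${\rm tr}(K_iG)=0$ for all $i$ and ${\rm tr}(KG)\geq0$ for all positive definite $K$. This $G$ is positive semidefinite, and none of its positive multiples gives a signal. We therefore look for combinations of the $\eta_i$ which are sums of squares.

The data are collected in table~\ref{tab2}, with $\eta_{si}=\bq_s\cdot\bT_i$. For measured values $\hat\eta_i\pm\sigma_i$ we use the limit
\begin{equation}\label{stat}
\sum c_i\eta_i\leq\sum|c_i\hat\eta_i|+2\Big(\sum c_i^2\sigma_i^2\Big)^{1/2}.
\end{equation}
It does not depend on the sign conventions of the experiments. For independent Gaussian errors its confidence level exceeds $97.7\%$.

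\begin{table}[t]
\caption{Measured differential accelerations in units of $10^{-13}$, with $1\sigma$ errors. For $\eta_{S3}$ we have halved the published $95\%$ error. The source $U$ is a laboratory attractor, treated as pure uranium.}\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcllcl}
 & $|\hat\eta|\pm\sigma$ & & & $|\hat\eta|\pm\sigma$ & \\ \hline
$\eta_{S1}$ & $1.1\pm1.0$ & \cite{Ross} & $\eta_{H1}$ & $0.7\pm1.3$ & \cite{Wag}\\
$\eta_{S2}$ & $3.1\pm4.7$ & \cite{Wag} & $\eta_{H2}$ & $0.3\pm1.8$ & \cite{Wag}\\
$\eta_{S3}$ & $3\pm4.5$ & \cite{BP} & $\eta_{E4}$ & $0.015\pm0.027$ & \cite{MIC}\\
$\eta_{U6}$ & $(1.1\pm3.0)\cdot10^4$ & \cite{Smith} & $\eta_{E5}$ & $16\pm38$ & \cite{Rb}
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Fixed unification scale}

For $\bd_X=0$ two sources suffice. This case contains the nonsupersymmetric unified scenarios of ref.~\cite{DSW}, now with an arbitrary variation of the Fermi scale. Eq.~(\ref{sources}) and table~\ref{tab1} give
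\begin{align}
10^3\eta_{E4}&=0.835|\bd_W|^2+112.0\,\bd_W\!\cdot\bd_e+75.7|\bd_e|^2,\nonumber\\
10^3\eta_{S1}&=1.399|\bd_W|^2+205.2\,\bd_W\!\cdot\bd_e+39.9|\bd_e|^2 .
\end{align}
Each of these forms is indefinite and can be tuned to zero. Eliminating the mixed term, however, leaves a sum of squares,
\begin{equation}\label{sum0}
1.83\,\eta_{E4}-\eta_{S1}=1.3\cdot10^{-4}|\bd_W|^2+0.099\,|\bd_e|^2 .
\end{equation}
With $|\bd_e|^2\geq2Y/3$ this proves eq.~(\ref{main0}). The two signs have a simple origin. The first term is positive because the earth is more sensitive to the quark masses than the sun. The second is positive because $Q_e/Q_W$ is larger for the heavy pair of test bodies than for the light one.

The left hand side of eq.~(\ref{sum0}) is below $3.2\cdot10^{-13}$. We infer
\begin{equation}\label{b0}
|\bd_e|<1.8\cdot10^{-6},\qquad|\bd_W|<5\cdot10^{-5}\qquad(\bd_X=0).
\end{equation}

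\section{Scalar field of the rotating earth}

On the line (\ref{blind}) the earth is neutral only as a whole. Its core and mantle carry opposite charges. Layered earth models are in use for forces of finite range \cite{Adel,Wag}, while for infinite range one usually inserts the mean charge of the earth \cite{DD}. We show next that the layering changes the source of a torsion balance experiment even for infinite range.

We describe the earth as an arbitrary distribution of two materials, those of the core and the mantle. Let $\vec g$ be the Newtonian acceleration due to the whole earth and $\vec g_c$ the part due to core material. Since $\bq_E=\bq_{\rm mantle}+x\bC$, superposition gives
\begin{equation}\label{da}
\vec a_1-\vec a_2=(\bq_E\cdot\bT)\,\vec g+(\bC\cdot\bT)\,(\vec g_c-x\vec g).
\end{equation}
The vector $\vec g_c-x\vec g$ vanishes outside a spherical earth and is of the order of the flattening times $|\vec g|$. For vertical free fall, on the ground or in orbit, it amounts to a shift of $x$ of order $10^{-3}$ or less. We neglect this shift.

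A torsion balance measures perpendicular to the plumb line. In this plane $\vec g$ just compensates the centrifugal acceleration. It has only a northward component $g_n$, which is itself of the order of the flattening. The second term in eq.~(\ref{da}) is therefore not suppressed. Dividing the northward differential acceleration by $g_n$, one finds the effective source
\begin{equation}\label{qH}
\bq_H=\bq_E+\kappa\,\bC ,\qquad \kappa=\frac{g_{c,n}}{g_n}-x .
\end{equation}

We compute $\kappa$ to first order in the flattening $f$. The level surface is $r=R(1-\frac23fP_2)$, with $P_2$ the Legendre polynomial in the sine of the latitude. A mass $m$ with quadrupole coefficient $J$ has the exterior potential $-(G_Nm/r)(1-JR^2P_2/r^2)$. On the level surface this equals
\begin{equation}
-\frac{G_Nm}{R}\left[1+\left(\tfrac23f-J\right)P_2\right].
\end{equation}
The horizontal pull is the derivative along this surface and is proportional to $m(\frac23f-J)$. For the whole earth $\frac23f=2.235\cdot10^{-3}$ and $J_2=1.083\cdot10^{-3}$. At latitude $47.7^\circ$ this gives $g_n=0.0169\,{\rm m/s^2}$, in agreement with the value $0.0168\,{\rm m/s^2}$ used in ref.~\cite{Wag}. Applying the same formula to the core, with coefficient $J_c$, yields
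\begin{equation}\label{kappa}
\kappa=x\,\frac{J_2-J_c}{\frac23f-J_2} .
\end{equation}
The core is nearly homogeneous, so that $J_c\approx\frac25f_c(R_c/R)^2$. Its radius $R_c=0.546R$ \cite{PREM} and flattening $f_c\approx2.6\cdot10^{-3}$ \cite{MHB} give $J_c=3.1\cdot10^{-4}$ and
\begin{equation}\label{kval}
\kappa=0.22 .
\end{equation}
A torsion balance thus sees a core fraction $x+\kappa\approx0.54$.

The shape of the core hardly matters, since the whole range $0\leq f_c\leq f$ corresponds to $0.31\geq\kappa\geq0.19$. A local deflection $\xi$ of the plumb line changes $\kappa$ by $x\xi|\vec g|/g_n$, which is $0.01$ for $\xi=10''$. Lateral variations of the composition can be more important. An excess $\delta M$ of iron at a distance of order $R$ shifts $\kappa$ by up to about $600\,\delta M/M_E$, and we cannot exclude a sizeable correction from the deep mantle. We therefore keep $\kappa$ as a parameter and refer to eq.~(\ref{kval}) as the standard earth model.

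\section{Bounds for independently varying scales}

The three sources obey $\bq_H-\bq_E=\kappa\bC$ and $\bq_E-\bq_S=\bD$. For two numbers $a,b$ we define
\begin{equation}\label{Sig}
\Sigma=\bq_H\!\cdot(\bC+a\bD)-\bq_E\!\cdot(\bC-b\bD)-(a+b)\,\bq_S\!\cdot\bD .
\end{equation}
The three test vectors add up to zero, so only differences of the sources survive:
\begin{align}\label{id}
\Sigma&=\kappa\,\bC\cdot(\bC+a\bD)+(a+b)|\bD|^2\nonumber\\
&=\kappa|\bCt|^2+h|\bD|^2 ,
\end{align}
where
\begin{equation}
\bCt=\bC+\tfrac12a\bD,\qquad h=a+b-\tfrac14\kappa a^2 .
\end{equation}
This identity is exact for all $N$, and the universal coupling $\bd_0$ has dropped out.

It remains to choose $a$ and $b$ such that each term in eq.~(\ref{Sig}) has been measured. With fixed Yukawa couplings every charge difference is specified by the pair $(Q_W,Q_e)$. From table~\ref{tab1} one verifies\footnote{All printed coefficients are rounded solutions of the corresponding linear equations.}
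\begin{align}\label{dec}
\bC+0.0669\,\bD&=0.926\,\bT_1 ,\nonumber\\
\bC-0.0751\,\bD&=0.394\,\bT_4 ,\nonumber\\
0.1420\,\bD&=1.020\,\bT_1-0.338\,\bT_3 .
\end{align}
This gives our central sum rule
\begin{align}\label{sum1}
\Sigma_1&=0.926\,\eta_{H1}-0.394\,\eta_{E4}-1.020\,\eta_{S1}+0.338\,\eta_{S3}\nonumber\\
&=\kappa|\bCt|^2+h|\bD|^2 ,
\end{align}
with $h>0.14$ for $0<\kappa\leq1$.

The positive sign of $a+b$ does not rest on details of nuclear physics. In terms of the ratios $s=Q_e/Q_W$ the first two equations (\ref{dec}) yield
\begin{equation}
a+b=\frac{Q_W^{C}}{Q_W^{D}}\,\frac{(s_C-s_D)(s_4-s_1)}{(s_1-s_D)(s_4-s_D)} .
\end{equation}
This is positive for $s_D<s_1<s_4$ and $s_D<s_C$. With $s_D=0.049$, $s_1=0.195$, $s_C=0.277$ and $s_4=0.679$, each inequality holds by more than a factor three. The uncertainty of the quark mass dependence of nuclear binding is estimated as $30\%$ \cite{DD}.

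Solving for the couplings we find
\begin{equation}
\bd_e=1415\,\bCt-214\,\bD ,\qquad \bd_W=-69.4\,\bCt+48.5\,\bD .
\end{equation}
The Schwarz inequality, $|u\bCt+v\bD|^2\leq(u^2/\kappa+v^2/h)\Sigma_1$, then implies
\begin{align}\label{gen}
|\bd_e|^2&\leq(2.0/\kappa+0.33)\cdot10^6\ \Sigma_1 ,\nonumber\\
|\bd_W|^2&\leq(4.8/\kappa+17)\cdot10^3\ \Sigma_1 .
\end{align}
For $\kappa=0.22$ the first line, together with $|\bd_e|^2\geq2Y/3$, proves eq.~(\ref{main1}).

The two terms in eq.~(\ref{stat}) are $2.8\cdot10^{-13}$ and $4.4\cdot10^{-13}$, such that $\Sigma_1<7.2\cdot10^{-13}$. For the standard earth model we conclude
\begin{equation}\label{b1}
|\bd_e|<2.7\cdot10^{-3},\qquad|\bd_W|<1.7\cdot10^{-4}.
\end{equation}
Grand unification has not been used for these two bounds.

The universal coupling is limited by the Cassini result $\gamma-1=(2.1\pm2.3)\cdot10^{-5}$ \cite{Cas}. With $\gamma-1=-2|\bq_S|^2$ \cite{DEF} it gives $|\bq_S|<6\cdot10^{-3}$. Eqs.~(\ref{gut}) and (\ref{sources}) now yield
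\begin{equation}\label{b2}
|\bd_u|<3\cdot10^{-3},\qquad|\bd_X|<0.12 .
\end{equation}
In the notation of ref.~\cite{W}, $|\eta_F|$, $|\beta_{Wn}|$ and $|B|$ are below $2.2\cdot10^{-3}\sqrt\delta$, $1.2\cdot10^{-4}\sqrt\delta$ and $0.09\sqrt\delta$, respectively.

These bounds are close to the best possible for the data and charges that we use. Take one field on the line (\ref{blind}), with
\begin{equation}\label{ex}
d_e=1.2\cdot10^{-3},\quad d_W=-5.9\cdot10^{-5},\quad d_X=-0.047 .
\end{equation}
Here $(C,T_1,T_2)=(0.707,\,0.763,\,1.211)\cdot10^{-3}d_e$. The model predicts $\eta_{H1}=1.7\cdot10^{-13}$, $\eta_{H2}=2.7\cdot10^{-13}$, $\eta_{U6}=5\cdot10^{-12}$ and $\eta_S=\eta_E=\gamma-1=0$. It agrees with Cassini and with every entry of table~\ref{tab2} within $2\sigma$. Its couplings are within a factor three of all four bounds (\ref{b1}), (\ref{b2}). Its value of $d_e$ exceeds the limit $4.4\cdot10^{-5}$ for a pure photon coupling \cite{Mel} by more than a factor 25. Limits derived for one coupling at a time therefore do not extend to the general case.

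If the true $\kappa$ is positive but smaller than $0.22$, our bounds grow at most by a factor $(0.22/\kappa)^{1/2}$. Lateral variations which reduce $\kappa$ will in general also produce a westward pull $g_{c,w}=\kappa_wg_n$. This provides a separate constraint. By eq.~(\ref{da}) the westward differential acceleration is $\kappa_wg_n\,\bC\cdot\bT$, whatever the value of $\bq_E$. It has been measured as $(0.2\pm2.4)$ and $(2.5\pm3.5)\cdot10^{-15}\,{\rm m/s^2}$ in magnitude for $\bT_1$ and $\bT_2$ \cite{Wag}. With $\bC=1.55\,\bT_2-1.53\,\bT_1$ one obtains
\begin{equation}
|\kappa_w|\,|\bC|^2<1.1\cdot10^{-12}.
\end{equation}
Once $\bC$ is bounded, eq.~(\ref{id}) bounds $\bD$ for either sign of $\kappa$. Limits of the order (\ref{b1}) are lost only if the lateral variations cancel or reverse $\kappa$ and also have almost no east--west component.

Finally we turn to the cosmological history. Atomic clocks restrict the present drift of $\alpha_{em}$ and $m_e/m_p$ much more strongly than eqs.~(\ref{drift}) and (\ref{b1}) do \cite{clock}. They only measure the projection of a coupling on today's field velocity, however, and this projection may vanish. Our bounds concern the full length of the coupling vectors. Let us assume, as in ref.~\cite{W}, that these lengths were not larger in the past. Integrating eq.~(\ref{drift}) gives
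\begin{equation}
\Big|\Delta\ln\frac{M_W}{\Lambda_{QCD}}\Big|\leq|\bd_W|\ln(1+z)\sqrt{\tfrac32\langle\Omega_h(1+w_h)\rangle},
\end{equation}
where the average is taken over $\ln(1+z)$. For an average below $0.1$ the change is less than $5\cdot10^{-4}$ since last scattering and $1.6\cdot10^{-3}$ since $z=10^{10}$. Estimates of this kind are familiar for a single coupling \cite{DZ}. Here they hold for any trajectory in field space and any tuning of the three couplings.

\section{Varying Yukawa couplings and a laboratory source}

We now let all four vectors in eq.~(\ref{q}) be independent. This is the general linear model of ref.~\cite{DD}, in which forces between neutral atoms depend on the five couplings only through these four combinations. The identity (\ref{id}) still applies. Using the first three columns of table~\ref{tab1}, we replace eq.~(\ref{dec}) by
\begin{align}
\bC+0.0042\,\bD&=-1.375\,\bT_1+1.449\,\bT_2 ,\nonumber\\
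\bC-0.0851\,\bD&=0.298\,\bT_4+1.87\,\bT_5 ,\nonumber\\
0.0893\,\bD&=-3.200\,\bT_1+3.009\,\bT_2-0.523\,\bT_3 .
\end{align}
With $\bCt=\bC+0.0021\,\bD$ the sum rule becomes
\begin{align}\label{sum2}
&\kappa|\bCt|^2+0.089|\bD|^2=-1.375\,\eta_{H1}+1.449\,\eta_{H2}\nonumber\\
&\qquad-0.298\,\eta_{E4}-1.87\,\eta_{E5}\nonumber\\
&\qquad+3.200\,\eta_{S1}-3.009\,\eta_{S2}+0.523\,\eta_{S3} .
\end{align}
The right hand side is below $2\cdot10^{-11}$, and its error is dominated by the atom interferometer. For $\kappa=0.22$ we infer $|\bCt|<9.6\cdot10^{-6}$ and $|\bD|<1.5\cdot10^{-5}$.

According to sect.~III a fourth source is needed for the remaining direction. The uranium attractor has the charge $\bq_U=\bq_S+\bD+\bF$. Since $\bT_6=0.491\,\bT_1-0.630\,\bT_2+0.845\,\bT_3$, the solar tests limit $|\bq_S\cdot\bT_6|$ to $2\cdot10^{-12}$, far below the error of $\eta_{U6}$. Hence
\begin{equation}\label{U}
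(\bD+\bF)\cdot\bT_6<7.2\cdot10^{-9}.
\end{equation}
Inserting $\bF=1.30\,\bT_6+0.504\,\bCt+0.021\,\bD$ gives
\begin{equation}
1.30\,|\bT_6|^2<7.2\cdot10^{-9}+2.1\cdot10^{-5}\,|\bT_6| ,
\end{equation}
and therefore $|\bT_6|<8.3\cdot10^{-5}$. The inverse relations read
\begin{align}
\bd_m&=4\,\bD+438\,\bCt-230\,\bT_6 ,\nonumber\\
\bd_I&=890\,\bD-10170\,\bCt+4590\,\bT_6 ,\nonumber\\
\bd_e&=-114\,\bD+750\,\bCt+302\,\bT_6 .
\end{align}
The triangle inequality yields, at a joint confidence level of $95\%$,
\begin{equation}\label{b3}
|\bd_m|<0.024,\qquad|\bd_I|<0.5,\qquad|\bd_e|<0.035 .
\end{equation}
The bound on $\bq_S$ adds $|\bd_0|<8\cdot10^{-3}$. All couplings that enter the force between neutral atoms are thereby bounded, for any number of fields. These numbers involve near cancellations in table~\ref{tab1} and depend more strongly on eq.~(\ref{Q}) than those of sect.~VI.

For fixed Yukawa couplings the laboratory source also gives bounds in which $\kappa$ does not appear. In this case $\bD=9.52\,\bT_4-186\,\bT_5$. Together with the last line of eq.~(\ref{dec}) this leads to
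\begin{equation}
|\bD|^2=9.52\,\eta_{E4}-186\,\eta_{E5}-7.2\,\eta_{S1}+2.4\,\eta_{S3} ,
\end{equation}
and thus to $|\bD|<4.3\cdot10^{-5}$. With $\bF=1.528\,\bT_6+0.063\,\bD$, eq.~(\ref{U}) implies $|\bT_6|<8.6\cdot10^{-5}$. From $\bd_e=642\,\bT_6-51\,\bD$ and $\bd_W=40.5\,\bD-31.5\,\bT_6$ we obtain
\begin{equation}\label{b4}
|\bd_e|<0.06,\qquad|\bd_W|<5\cdot10^{-3}.
\end{equation}
The existence of a bound is therefore independent of the distribution of iron inside the earth. The horizontal field of sect.~V strengthens it by more than a factor 20 in the couplings.

\section{Conclusion}

The link between a time variation of couplings and a violation of the equivalence principle survives arbitrary cancellations and the addition of further light scalars. A single differential acceleration can always be tuned to zero. The combination (\ref{sum1}) cannot: for $\kappa>0$ and fixed Yukawa couplings it vanishes only if $\alpha_{em}$ and $M_W/\Lambda_{QCD}$ have no linear coupling to any of the fields. This replaces the unknown factor in eq.~(\ref{old}) by a definite lower bound. It also confines all three couplings of the grand unified framework to a finite region.

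Our results assume unscreened fields of long range with positive two-derivative kinetic terms, and no additional vector force. The numerical values rely on the charges (\ref{Q}). The bounds (\ref{main1}), (\ref{b1}), (\ref{b2}) and (\ref{b3}) rely in addition on a two-component earth with $\kappa=0.22$, in which crust and oceans are counted as mantle. The quoted confidence levels cover experimental errors only.

The sum rules also identify the measurements which matter for the general case. The error of $\Sigma_1$ comes almost entirely from torsion balances, and the largest part is due to the Pt--Al test towards the sun of 1971. A more accurate satellite test in the field of the earth would leave the bounds (\ref{b1}) essentially unchanged. They can be improved by better torsion balance tests towards the sun and towards the north, combined with a determination of $\kappa$ and $\kappa_w$ for the site of the experiment.

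\end{document}
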